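\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry,enumitem,tikz}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\cL}{\mathcal L}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{spiderthm}{Theorem~\ref{thm:spider}}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\title{The consistently oriented double ray is not ubiquitous}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A digraph $H$ is \emph{ubiquitous} if the presence of $k$ vertex-disjoint copies of $H$ in a digraph, for all $k\in\N$, forces infinitely many such copies.
Gut, Krill and Reich decided this property for every orientation of the double ray except the consistent one.
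We construct a planar digraph of maximum degree three that has arbitrarily many vertex-disjoint consistently oriented double rays, but not even infinitely many arc-disjoint ones.
This completes their classification and answers questions of Bowler, Carmesin and Pott and of Hamann and Heuer.
More generally, we determine all ubiquitous digraphs that consist of a finite digraph and finitely many pendant oriented rays.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a (di)graph contains $k$ disjoint copies of a (di)graph $H$ for each $k\in\N$.
If this always implies that it contains infinitely many disjoint copies, then $H$ is said to be \emph{ubiquitous}.
Halin proved that the ray~\cite{Halin65} and the double ray~\cite{Halin70} have this property, and Bowler, Carmesin and Pott~\cite{BCP} proved the analogue for edge-disjoint double rays.
Not all trees are ubiquitous~\cite{Andreae}, although they are if subdivisions are accepted as copies~\cite{BEEGHPT}.

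For digraphs, Zuther~\cite[Theorem~2.17]{Zuther} showed that the consistently oriented ray is ubiquitous.
Gut, Krill and Reich then studied arbitrary orientations of rays and double rays in terms of their \emph{turns}, the vertices of in-degree $2$ or out-degree $2$.
They proved that the ubiquitous oriented rays are those with finitely many turns~\cite{GKRrays}, and they obtained the following result on double rays.

\begin{theorem}[Gut, Krill and Reich~\cite{GKRdouble}]\label{thm:GKR}
Among the oriented double rays that have a turn, the ubiquitous ones are exactly those whose number of turns is finite and odd.
\end{theorem}

This leaves the double ray without turns, which we call the \emph{directed double ray}.
Whether it is ubiquitous was asked in \cite[Problem~1.3]{GKRrays} and again in~\cite{GKRdouble}.
The version for arc-disjoint copies had been raised earlier in \cite[Problem~30]{BCP}.
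Hamann and Heuer~\cite{HHubiquity} recently reduced the problem to one-ended host digraphs.
They also asked whether the disjoint union of an in-ray and an out-ray is ubiquitous \cite[Problem~1.3]{HHubiquity}, having posed a version of this question for rays in a common end in \cite[Problem~4.2]{HHdegree}.

All these questions have a negative answer.
In particular, the hypothesis in Theorem~\ref{thm:GKR} that there is a turn can be removed:

\begin{theorem}\label{thm:main}
An oriented double ray is ubiquitous if and only if its number of turns is finite and odd.
\end{theorem}

The counterexample behind Theorem~\ref{thm:main} has several further properties.

\begin{theorem}\label{thm:planar}
There is a planar digraph $G$ of maximum degree $3$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G$ contains $k$ disjoint directed double rays for every $k\in\N$, and
\item $G$ contains no arc-disjoint family consisting of one in-ray and infinitely many out-rays.
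\end{enumerate}
In particular, $G$ does not contain infinitely many arc-disjoint directed double rays.
\end{theorem}

We shall see that the parity in Theorem~\ref{thm:main} is an instance of a more general dichotomy.
By a \emph{spider} we mean a digraph obtained from an arbitrary finite digraph by attaching finitely many oriented rays, its \emph{legs}.
This class includes the oriented rays and double rays, their finite disjoint unions, and all orientations of infinite, locally finite trees in which almost all vertices have degree~$2$.

\begin{theorem}\label{thm:spider}
A spider is ubiquitous if and only if every leg contains an out-ray or every leg contains an in-ray.
\end{theorem}

The main new ingredient is a finite digraph on an annulus, with coloured entrances and exits, which two disjoint paths can cross in opposite directions only if they use the same colour.
We stack such annuli, mirroring every second one, and show that the two paths cannot change their colour between consecutive annuli.
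Hamann and Heuer \cite[Theorem~4.1]{HHdegree} used winding in the plane to make \emph{every} out-ray meet \emph{every} in-ray; here we have to force most of these intersections while keeping large disjoint families.
The idea of letting two oppositely directed paths constrain each other along a chain of gadgets goes back to Fortune, Hopcroft and Wyllie~\cite{FHW}.

After fixing notation in Section~\ref{sec:prelim}, we study the annuli in Subsection~\ref{sub:annuli} and prove Theorem~\ref{thm:planar} in Subsection~\ref{sub:double}.
Subsections~\ref{sub:mixed} and~\ref{sub:turns} deal with the two kinds of non-ubiquitous spiders, and Section~\ref{sec:positive} with the ubiquitous ones.
Theorems~\ref{thm:spider} and~\ref{thm:main} are deduced in Section~\ref{sec:conclusion}.
Subsection~\ref{sub:turns} and Section~\ref{sec:positive} build on methods from~\cite{GKRrays,GKRdouble}, but we do not use Theorem~\ref{thm:GKR}.

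\section{Preliminaries}\label{sec:prelim}

Our terminology follows~\cite{Diestel} and~\cite{BG}.
Digraphs have no loops or parallel arcs, but may have pairs of opposite arcs.
The \emph{degree} of a vertex is the sum of its in-degree and out-degree, and \emph{disjoint} means vertex-disjoint.
We write $\N=\{1,2,\dots\}$ and $[t]=\{1,\dots,t\}$.

\subsection{Rays, double rays and spiders}

From now on, a \emph{ray} is any orientation of a one-way infinite path, and a \emph{double ray} is any orientation of a two-way infinite path.
The \emph{root} of a ray $R$ is its vertex of degree~$1$.
For $v\in V(R)$ we denote by $vR$ the \emph{tail} of $R$ with root $v$, and by $Rv$ the \emph{initial segment} of $R$ that ends in~$v$.
An \emph{out-ray} has all arcs directed away from its root, and an \emph{in-ray} has all arcs directed towards it.
A turn is a \emph{source} if it has out-degree $2$ and a \emph{sink} otherwise.
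Sources and sinks alternate along a ray.

Formally, a \emph{spider} is a digraph $K\cup L_1\cup\dots\cup L_k$ with $k\in\N$, where the \emph{body} $K$ is a finite digraph, not necessarily connected, and the \emph{legs} $L_1,\dots,L_k$ are disjoint rays that meet $K$ exactly in their roots.
We call a leg \emph{outgoing} if it contains an out-ray and \emph{incoming} if it contains an in-ray.
Every leg is outgoing, is incoming, or has infinitely many turns.
By moving initial segments of the legs into the body, we may always assume that outgoing legs are out-rays and incoming legs are in-rays.

\subsection{Tribes}

We use the language of~\cite{BEEGHPT,GKRrays}.
An \emph{$H$-tribe} in a digraph $D$ is a set $\F$ whose elements, the \emph{layers}, are finite sets of disjoint copies of $H$ in~$D$.
These copies are the \emph{members} of $\F$, and each comes with a fixed isomorphism from~$H$.
The tribe is \emph{thick} if its layers have unbounded size.
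It is \emph{forked at} $K\subseteq H$ if the copy of $K$ in each member is disjoint from all other members.

\section{Negative results}\label{sec:negative}

\subsection{Annuli}\label{sub:annuli}

Let $t\geq3$.
We call the elements of
\[
\Lambda_t:=\{(i,r)\in\N^2: r\leq i\leq t\}
\]
\emph{lanes}, and say that the lane $(i,r)$ has \emph{colour}~$i$.
Thus there are exactly $i$ lanes of colour $i$ for each $i\in[t]$.
List $\Lambda_t$ in lexicographic order if $t$ is even, and in the opposite order if $t$ is odd.
We regard this list as cyclic and write $\lambda^+$ for the successor of~$\lambda$.

The lanes of each colour are consecutive, so we also obtain a cyclic order of the colours.
For $c,c'\in[t]$, let $(c,c')_t$ be the set of colours that lie strictly between $c$ and the next occurrence of $c'$ in this order; in particular, $(c,c)_t=[t]\setminus\{c\}$.
As the direction alternates with $t$, we have
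\begin{equation}\label{eq:reverse}
(c,c')_{t+1}\cap[t]=(c',c)_t\qquad\text{for all }c,c'\in[t].
\end{equation}

The vertices of the \emph{annulus} $A_t$ are the pairs $(\lambda,\mu)\in\Lambda_t^2$ in which $\lambda$ and $\mu$ have different colours.
There are arcs from $(\lambda,\mu)$ to $(\lambda^+,\mu)$ and to $(\lambda,\mu^+)$, whenever these pairs are vertices.
So $A_t$ is a directed toroidal grid from which the blocks on the diagonal have been deleted (see Figure~\ref{fig:annulus}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.58]
\foreach \i in {1,...,10}{
  \draw[gray] (.5,\i)--(10.5,\i);
  \draw[gray] (\i,.5)--(\i,10.5);}
\foreach \x in {1,...,10}{\foreach \y in {1,...,10}{\fill (\x,\y) circle (.07);}}
\foreach \lo/\hi/\name in {1/1/1,2/3/2,4/6/3,7/10/4}{
  \fill[gray!25] (\lo-.5,\lo-.5) rectangle (\hi+.5,\hi+.5);
  \node at ({(\lo+\hi)/2},{(\lo+\hi)/2}) {$\name$};}
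\draw[ultra thick,blue,->] (4,7)--(4,10.5);
\draw[ultra thick,blue,->] (4,.5)--(4,3)--(7,3)--(7,6)--(10.5,6);
\draw[ultra thick,blue,->] (.5,6)--(3,6);
\draw[ultra thick,red,->] (5,7)--(5,10.5);
\draw[ultra thick,red,->] (5,.5)--(5,2)--(8,2)--(8,5)--(10.5,5);
\draw[ultra thick,red,->] (.5,5)--(3,5);
\end{tikzpicture}
\caption{The annulus $A_4$. Opposite sides of the square are identified, and all arcs point to the right or upwards. The deleted blocks are labelled by their colours. The bold paths are the cups of Lemma~\ref{lem:cups}.}
\label{fig:annulus}
\end{figure}

The vertices with second coordinate $\mu$ induce a directed path, the \emph{row}~$\mu$, and those with first coordinate $\lambda$ induce a directed path, the \emph{column}~$\lambda$.
Rows and columns are called \emph{lines}, and they inherit the colours of their lanes.
A row and a column are disjoint if and only if they have the same colour.

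If $(\lambda,\mu)$ is the first vertex of its row, then the colour of $\lambda$ is the successor of the colour of $\mu$; if it is the first vertex of its column, then it is the other way round.
Since $t\geq3$, no vertex is the first vertex of two lines.
Similarly, no vertex is the last vertex of two lines.

A \emph{passage from $c$ to $c'$} is a directed path in $A_t$ from the first vertex of a line of colour $c$ to the last vertex of a line of colour~$c'$.
We call it
\begin{itemize}
\item an \emph{ascent} if both lines are rows,
\item a \emph{descent} if both lines are columns,
\item a \emph{cap} if the first line is a row and the second is a column, and
\item a \emph{cup} if the first line is a column and the second is a row.
\end{itemize}
These names refer to the next subsection, where rows lead from each annulus to the one above it and columns lead to the one below.
An ascent is \emph{straight of colour $a$} if all its vertices lie on rows of colour~$a$.
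A descent is \emph{straight of colour $a$} if all its vertices lie on columns of colour~$a$.

To analyse passages, we lift them to $\Z^2$.
Put $m:=|\Lambda_t|$ and identify the lanes, in their cyclic order, with the residues modulo~$m$.
This gives a colour to every integer.
Choose $\gamma\colon\Z\to\Z$ such that $\gamma(x+1)=\gamma(x)$ if $x$ and $x+1$ have the same colour, and $\gamma(x+1)=\gamma(x)+1$ otherwise.
Then $\gamma(x+m)=\gamma(x)+t$, and $x$ and $y$ have the same colour exactly if $\gamma(x)\equiv\gamma(y)\pmod t$.
Let
\[
h(x,y):=\gamma(x)-\gamma(y)\qquad\text{and}\qquad S:=\{(x,y)\in\Z^2: 0<h(x,y)<t\}.
\]
Reduction modulo $m$ maps $S$ onto $V(A_t)$, and two points of $S$ have the same image exactly if they differ by a multiple of $(m,m)$.

A \emph{staircase} is a sequence of points in $\Z^2$ in which each step adds $(1,0)$ or $(0,1)$.
Every directed path in $A_t$ is the image of a staircase in $S$, its \emph{lift}, which is unique up to translation by multiples of $(m,m)$.
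For a finite staircase $P$, let $P^{\leftrightarrow}$ be the two-way infinite staircase obtained by prolonging $P$ horizontally at both ends, and let $P^{\updownarrow}$ be obtained by prolonging it vertically.
Since $h$ is non-decreasing in $x$ and non-increasing in $y$, lifts have the following properties.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} The points to the left of a lift of the first vertex of a row have $h\leq0$. Those to the right of a lift of the last vertex of a row have $h\geq t$.
\item\label{L2} The points below a lift of the first vertex of a column have $h\geq t$. Those above a lift of the last vertex of a column have $h\leq0$.
\end{enumerate}

\begin{lemma}\label{lem:cross}
For any two finite staircases $P$ and $Q$, the staircases $P^{\leftrightarrow}$ and $Q^{\updownarrow}$ have a common point.
\end{lemma}

\begin{proof}
For each $s\in\Z$, both contain exactly one point with $x+y=s$.
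Let $p_s$ and $q_s$ be the first coordinates of these points.
The difference $p_s-q_s$ changes by at most $1$ when $s$ increases by~$1$, and it tends to $\pm\infty$ as $s\to\pm\infty$.
Hence it vanishes for some~$s$.
\end{proof}

The next lemma is the reason for our definition of~$A_t$.

\begin{lemma}\label{lem:straight}
If an ascent and a descent in $A_t$ are disjoint, then both are straight, and they have the same colour.
\end{lemma}

\begin{proof}
Let $P$ be a lift of the ascent, from $(x_0,y_0)$ to $(x_1,y_1)$ say.
Translating by $(m,m)$ increases $\gamma$ by $t$ in both coordinates, so the descent has a lift $Q$, from $(x_2,y_2)$ to $(x_3,y_3)$ say, such that
\[
\gamma(y_0)<\gamma(x_3)\leq\gamma(y_0)+t.
\]
By Lemma~\ref{lem:cross}, there is a point $z$ on both $P^{\leftrightarrow}$ and $Q^{\updownarrow}$.
By \ref{L1} and \ref{L2}, these staircases meet $S$ only in $P$ and $Q$, respectively.
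As $P$ and $Q$ are disjoint, $z\notin S$.

If $h(z)\leq0$, then $z$ precedes $P$ and follows $Q$, so $z=(x_3,y_0)$.
This contradicts $\gamma(y_0)<\gamma(x_3)$.
Hence $h(z)\geq t$, so $z$ follows $P$ and precedes $Q$, which gives $z=(x_2,y_1)$.
Therefore
\[
\gamma(y_0)+t\ \leq\ \gamma(y_1)+t\ \leq\ \gamma(x_2)\ \leq\ \gamma(x_3)\ \leq\ \gamma(y_0)+t,
\]
and equality holds throughout.
By monotonicity, $\gamma(y)=\gamma(y_0)$ for all $(x,y)\in P$, and $\gamma(x)=\gamma(y_0)+t$ for all $(x,y)\in Q$.
\end{proof}

Straight passages act as barriers for caps and cups:

\begin{lemma}\label{lem:barrier}
The following statements hold in $A_t$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If a cap from $c$ to $c'$ avoids a straight descent of colour $b$, then $b\notin(c,c')_t$.
\item If a cup from $c$ to $c'$ avoids a straight ascent of colour $a$, then $a\notin(c,c')_t$.
\end{enumerate}
\end{lemma}

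\begin{proof}
Exchanging the two coordinates is an automorphism of $A_t$ that swaps rows and columns and preserves their colours.
So it suffices to prove~(i).

Let $P$ be a lift of the cap, from $(x_0,y_0)$ to $(x_1,y_1)$.
Then $y_0$ has colour $c$ and $x_1$ has colour $c'$, and $\gamma(y_0)\leq\gamma(y_1)<\gamma(x_1)$.
Suppose that $b\in(c,c')_t$.
Then there is an integer $x^*$ of colour $b$ with $\gamma(y_0)<\gamma(x^*)<\gamma(x_1)$.
As the descent is straight of colour $b$, it has a lift $Q$ all of whose points satisfy $\gamma(x)=\gamma(x^*)$.

The points of $P^{\leftrightarrow}$ that precede $P$ have $\gamma(x)\leq\gamma(y_0)$ by~\ref{L1}, and those that follow $P$ have $\gamma(x)\geq\gamma(x_1)$.
None of them lies on $Q^{\updownarrow}$.
By Lemma~\ref{lem:cross}, therefore, $Q^{\updownarrow}$ meets $P$ itself.
But $P\subseteq S$ and $Q^{\updownarrow}\cap S=Q$, so the cap meets the descent, a contradiction.
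\end{proof}

When there is no barrier, many paths can turn round without changing their colour:

\begin{lemma}\label{lem:cups}
There are $t-2$ disjoint cups from $t-1$ to $t-1$ in $A_t$.
\end{lemma}

\begin{proof}
Put $b:=t-1$.
We may assume that $1,\dots,b$ represent the lanes of colour $b$ and that $\gamma(1)=0$.
The two colours next to $b$ are $t-2$ and $t$, so for all $r\in[t-2]$ we have
\[
\gamma(1-r)=-1,\qquad\gamma(r)=\gamma(b+1-r)=0,\qquad\gamma(b+r)=1.
\]
Let $Z_r$ be the two-way infinite staircase that runs upwards to $(r,1-r)$, then right to $(b+r,1-r)$, then upwards to $(b+r,b+1-r)$, and then right forever.
The $Z_r$ are translates of one staircase by the vectors $(r,-r)$.
They are disjoint, since a staircase has at most one point with any given value of $x+y$.

On the two finite segments of $Z_r$ we have $h\in\{1,2\}$, so these segments lie in~$S$.
Hence $Z_r\cap S$ is a staircase from a lift of the first vertex of column $r$ to a lift of the last vertex of row $b+1-r$.
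All its points satisfy $0\leq\gamma(x)<t$.
Thus reduction modulo $m$ is injective on $\bigcup_r(Z_r\cap S)$, and the images of the $Z_r\cap S$ are the desired cups.
\end{proof}

\subsection{The directed double ray}\label{sub:double}

Let $D_0$ be obtained from the disjoint union of $A_3,A_4,\dots$ by adding, for all $t\geq3$ and $\lambda\in\Lambda_t$, two new vertices $u_{t,\lambda}$ and $w_{t,\lambda}$ and the following two directed paths of length~$2$:
\begin{itemize}
\item from the last vertex of row $\lambda$ of $A_t$, through $u_{t,\lambda}$, to the first vertex of row $\lambda$ of $A_{t+1}$;
\item from the last vertex of column $\lambda$ of $A_{t+1}$, through $w_{t,\lambda}$, to the first vertex of column $\lambda$ of $A_t$.
\end{itemize}
For each lane $\lambda$, the rows $\lambda$ of all annuli are thereby joined into an out-ray $O_\lambda$, and the columns $\lambda$ into an in-ray $I_\lambda$.
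The $O_\lambda$ are pairwise disjoint, and so are the~$I_\lambda$.
The rays $O_\lambda$ and $I_\mu$ are disjoint if $\lambda$ and $\mu$ have the same colour, and meet infinitely often otherwise.

To treat spiders at the same time, we work in a larger digraph.
For $i\in[t]$, let $U_{t,i}$ and $W_{t,i}$ be the sets of all vertices $u_{t,\lambda}$ and $w_{t,\lambda}$, respectively, such that $\lambda$ has colour~$i$.
We call these sets \emph{connectors}.
Let $D$ be obtained from $D_0$ in two steps.
First, for every arc with an end in a connector, add all arcs that arise by replacing this end with another vertex of the same connector.
Then add all arcs between distinct vertices of the same connector.

\begin{lemma}\label{lem:many}
For every $t\geq3$, there are $t-2$ disjoint directed double rays in $D_0$ that each meet $W_{t,t-1}$ in exactly one vertex.
\end{lemma}

\begin{proof}
Take the cups of Lemma~\ref{lem:cups}.
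If such a cup starts in column $\lambda$ and ends in row $\mu$, extend it backwards along $I_\lambda$ and forwards along $O_\mu$.
All these lanes have colour $t-1$, and the extensions do not return to $A_t$, so the resulting double rays are disjoint.
\end{proof}

\begin{theorem}\label{thm:trap}
For every in-ray $Q$ in $D$ there is $a\in\N$ such that $D-V(Q)$ contains at most $a$ disjoint out-rays.
\end{theorem}

\begin{proof}
We say that the annuli $A_s$ and the connectors $U_{s,i}$ and $W_{s,i}$ with $s<t$ lie \emph{below}~$A_t$, and that all other vertices outside $A_t$ lie \emph{above} it.
Only finitely many vertices lie below $A_t$, and none of them is adjacent to a vertex above~$A_t$.
Arcs enter $A_t$ from below only at first vertices of rows, and from above only at first vertices of columns.
They leave $A_t$ upwards only at last vertices of rows, and downwards only at last vertices of columns.

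Consider an in-ray or out-ray whose root lies below~$A_t$.
Its maximal subpaths in $A_t$ are passages, which we call \emph{its} passages in~$A_t$.
Every time it gets from below $A_t$ to above $A_t$ it uses an ascent, and every time it gets from above to below it uses a descent.
In particular, it has an ascent in $A_t$ if it is an out-ray, and a descent if it is an in-ray.

We may assume that some out-ray $P$ avoids~$Q$.
Choose $t_0$ such that the roots of $P$ and $Q$ lie below $A_{t_0}$, and for each $t\geq t_0$ fix a descent $Q_t$ of $Q$ in~$A_t$.
Since $P$ has an ascent in $A_t$, Lemma~\ref{lem:straight} shows that $Q_t$ is straight, of colour $a_t$ say.
By the same lemma, every ascent in $A_t$ that avoids $Q$ is straight of colour~$a_t$.

\begin{claim}
We have $a_{t+1}=a_t$ for all $t\geq t_0$.
\end{claim}

\begin{proof}[Proof of the claim]
Put $a:=a_t$ and $b:=a_{t+1}$.
Let $P''$ be the first ascent of $P$ in $A_{t+1}$, and let $P'$ be the last ascent of $P$ in $A_t$ before~$P''$.
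By these choices, the part of $P$ between $P'$ and $P''$ has no vertex above $A_{t+1}$ or below~$A_t$.
So the passages of $P$ in this part, if there are any, are alternately caps in $A_{t+1}$ and cups in $A_t$, beginning with a cap and ending with a cup.

Between two consecutive passages, $P$ stays in one connector, and all the lines attached to a connector have the same colour.
Hence there are $n\geq0$ and colours
\[
a=c_0,\ c_1,\ \dots,\ c_{2n}=b
\]
in $[t]$ such that, for $0\leq j<n$, the ray $P$ has a cap from $c_{2j}$ to $c_{2j+1}$ in $A_{t+1}$ and a cup from $c_{2j+1}$ to $c_{2j+2}$ in~$A_t$.
The caps avoid $Q_{t+1}$ and the cups avoid~$P'$.
Lemma~\ref{lem:barrier}, combined with~\eqref{eq:reverse} in the case of the caps, now yields
\begin{equation}\label{eq:barriers}
b\notin(c_{2j+1},c_{2j})_t\qquad\text{and}\qquad a\notin(c_{2j+1},c_{2j+2})_t.
\end{equation}

Suppose that $a\neq b$.
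Cut the cyclic order of the colours of $A_t$ just before $b$, to obtain a linear order $\prec$ on $[t]$ with least element~$b$.
We show by induction on $j$ that
\[
b\prec c_{2j}\preceq a.
\]
This is true for $j=0$, so assume that it holds for some $j<n$.
If $c_{2j+1}\succeq c_{2j}$, then $b$ lies strictly between $c_{2j+1}$ and the next occurrence of $c_{2j}$, contrary to the first part of~\eqref{eq:barriers}.
Thus $c_{2j+1}\prec c_{2j}\preceq a$.
By the second part of~\eqref{eq:barriers}, the next occurrence of $c_{2j+2}$ after $c_{2j+1}$ comes no later than~$a$.
Hence $b\preceq c_{2j+1}\prec c_{2j+2}\preceq a$, which completes the induction.
For $j=n$ we obtain the contradiction $b\prec b$.
\end{proof}

Let $a$ be the common value of the~$a_t$.
Given finitely many disjoint out-rays that avoid $Q$, choose $t\geq t_0$ such that their roots lie below~$A_t$.
Each of them has an ascent in $A_t$, and this ascent starts at the first vertex of a row of colour~$a$.
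There are only $a$ such rows.
\end{proof}

Lemma~\ref{lem:many} and Theorem~\ref{thm:trap} already show that the directed double ray is not ubiquitous.
They also answer \cite[Problem~4.2]{HHdegree}.
Indeed, two in- or out-rays that meet infinitely often belong to the same end in the sense of~\cite{HHdegree}, so all the rays $O_\lambda$ and $I_\lambda$ lie in one end of~$D_0$.
The lanes of colour $n$ provide $n$ out-rays and $n$ in-rays in this end that are pairwise disjoint, but Theorem~\ref{thm:trap} rules out infinitely many of each.

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
We first show that $D_0$ is planar.
Fix $t$, and take the union of the closed axis-parallel unit squares centred at the points of~$S$.
Since $t\geq3$, this is a strip bounded by two disjoint curves, and its quotient by the translation $(m,m)$ is a closed topological annulus.
Draw $A_t$ in it with straight arcs, and prolong every line by half a unit at both ends, so that it reaches the boundary.
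The \emph{lower} boundary, which faces the points with $h\leq0$, carries the starts of the rows and the ends of the columns.
The \emph{upper} boundary carries the ends of the rows and the starts of the columns.

Follow either boundary in the direction of increasing $x+y$.
The colours then appear in their cyclic order in~$A_t$.
On the upper boundary, each colour contributes first its rows and then its columns; on the lower boundary, it contributes first its columns and then its rows.
Within each of these groups, the lanes appear in their order in~$A_t$.
Now the lanes of $\Lambda_t$ are ordered oppositely in $A_t$ and in $A_{t+1}$.
So if we read the lower boundary of $A_{t+1}$ backwards and omit the colour $t+1$, we see the same cyclic sequence of rows and columns as on the upper boundary of~$A_t$.
We can therefore nest the annuli in the plane, reflecting every second one, and draw the paths through the vertices $u_{t,\lambda}$ and $w_{t,\lambda}$ between them without crossings.

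Every vertex of $D_0$ has in-degree and out-degree at most~$2$.
In our drawing, the arcs entering a vertex are consecutive around it, because in the annuli they arrive from the left and from below.
Let $G$ be obtained from $D_0$ by replacing each vertex $v$ with an arc $v^-v^+$, where $v^-$ inherits the arcs entering $v$ and $v^+$ inherits those leaving~$v$.
Then $G$ is planar and has maximum degree~$3$, and (i) follows from Lemma~\ref{lem:many}.

Every in-ray or out-ray in $G$ that contains $v^-$ or $v^+$ as a vertex other than its root uses the arc $v^-v^+$.
So arc-disjoint in- and out-rays in $G$ have tails that become disjoint in- and out-rays in $D_0$ when the arcs $v^-v^+$ are contracted.
Thus (ii) follows from Theorem~\ref{thm:trap}.
\end{proof}

\subsection{Spiders with an incoming and an outgoing leg}\label{sub:mixed}

The single digraph $D$ is a counterexample for all the spiders in the next theorem.

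\begin{theorem}\label{thm:mixed}
Let $H$ be a spider whose legs have finitely many turns.
If $H$ has both an incoming and an outgoing leg, then $H$ is not ubiquitous.
\end{theorem}

\begin{proof}
We may assume that every leg is an in-ray or an out-ray.
Let $K$ be the body of~$H$.
Given $n\in\N$, put $t:=n|V(K)|+2$ and $W:=W_{t,t-1}$.
As $W$ induces a complete digraph on $t-1$ vertices in $D$, it contains $n$ disjoint copies of~$K$.

These copies contain at most $t-2$ roots of legs.
Assign a different double ray $R$ from Lemma~\ref{lem:many} to each of these roots.
Then $R-W$ consists of an in-ray whose root sends an arc to every vertex of $W$, and an out-ray whose root receives an arc from every vertex of~$W$.
One of the two provides the required leg.
Hence $D$ contains $n$ disjoint copies of~$H$.
By Theorem~\ref{thm:trap}, it does not contain infinitely many.
\end{proof}

\subsection{Spiders with infinitely many turns}\label{sub:turns}

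For the remaining negative case we glue copies of the spider together at recursively chosen vertices, following the framework of \cite[Section~4]{GKRrays}.
As in the treatment of periodic double rays in~\cite{GKRdouble}, we always glue a source to a sink.
Choosing these turns far enough apart makes any distinction between periodic and non-periodic legs unnecessary.

\begin{theorem}\label{thm:turns}
A spider that has a leg with infinitely many turns is not ubiquitous.
\end{theorem}

\begin{proof}
Let $H$ be a spider with such a leg~$T$.
Take disjoint copies $H_1,H_2,\dots$ of $H$, and partition them into layers $F_1,F_2,\dots$ with $|F_n|=n$.
Let $\cL$ be the set of those legs of the $H_j$ that have infinitely many turns.
Fix a sequence $(L_s,L_s')_{s\in\N}$ of pairs of legs in $\cL$ from different layers, in which every such pair occurs infinitely often.

Call a vertex set $X$ \emph{initial} if it consists of the bodies of finitely many $H_j$, together with a finite initial segment of each of their legs.
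The last vertex in $X$ of such a leg is a \emph{tip} of~$X$.
We define initial sets $X_1\subseteq Y_1\subseteq X_2\subseteq Y_2\subseteq\dots$ and vertices $g_s$ and $g_s'$, starting with the body of $H_1$ as~$X_1$.

Suppose that $X_s$ has been defined.
Two non-isomorphic rays differ in the direction of their $j$-th arc for some~$j$.
As $X_s$ has only finitely many tips, there is therefore $\ell_s\in\N$ with the following property.
\begin{itemize}
\item[$(*)$] Let $v$ be a tip of $X_s$ on a leg $L$, and let $w$ be one of the first $|X_s|$ vertices of~$T$. If $vL$ and $wT$ agree in the directions of their first $\ell_s$ arcs, then $vL\cong wT$.
\end{itemize}
Let $Y_s$ arise from $X_s$ by adding the next $\ell_s$ vertices after each tip.
Choose a source $g_s$ of $L_s$ and a sink $g_s'$ of $L_s'$, both outside~$Y_s$.
Finally, let $X_{s+1}\supseteq Y_s$ be an initial set that contains the body of $H_{s+1}$, the vertices $g_s$ and $g_s'$, and their neighbours.
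Every vertex of every $H_j$ lies in some~$X_s$.

Let $D'$ be obtained from $\bigcup_jH_j$ by identifying $g_s$ with $g_s'$ for every~$s$; we keep our notation for the images of vertex sets and legs.
No vertex is identified twice, and identified vertices come from different layers.
So $F_n$ still consists of $n$ disjoint copies of $H$ in~$D'$.
On the other hand, any two legs in $\cL$ from different layers now meet infinitely often.

\begin{claim}
Every copy $T'$ of $T$ in $D'$ shares a tail with a leg in $\cL$.
\end{claim}

\begin{proof}[Proof of the claim]
Choose $s$ such that the root of $T'$ lies in $X_s$, and let $T'v$ be the longest initial segment of $T'$ within~$X_s$.
The pairs identified before step $s$ lie in $X_s$ and contain no tip of $X_s$, and all other identified pairs lie outside~$Y_s$.
Hence $v$ is a tip of $X_s$, on the leg $L$ say, and $vT'$ follows $vL$ for at least $\ell_s$ arcs.
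By~$(*)$ we have $vT'\cong vL$, and in particular $L\in\cL$.

Suppose that $vT'\neq vL$, and let $x$ be the last vertex of the longest common initial segment of these rays.
Then $x$ is an identification vertex.
If $x$ is a source of $L$, then the next arc of $T'$ is directed away from $x$, because $vT'\cong vL$.
But the two arcs at $x$ that are not in $L$ are both directed towards~$x$.
So $T'$ continues along $L$, a contradiction.
The case that $x$ is a sink of $L$ is symmetric.
\end{proof}

Infinitely many disjoint copies of $H$ in $D'$ would contain infinitely many disjoint copies of~$T$.
By the claim, infinitely many legs in $\cL$ would then have pairwise disjoint tails.
Each layer has only finitely many legs, so two of these come from different layers.
This is impossible, as such legs meet infinitely often.
\end{proof}

\section{Positive results}\label{sec:positive}

The strategy in this section is that of~\cite{GKRrays,GKRdouble}: we first separate the bodies from everything else, and then reroute the legs.
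For the first step we quote the following lemma.

\begin{lemma}[{\cite[Lemma~3.3]{GKRrays}}]\label{lem:fork}
Let $K$ be a finite subdigraph of a digraph~$H$.
Every digraph that has a thick $H$-tribe also has a thick $H$-tribe that is forked at~$K$.
\end{lemma}

For $k=1$ the next lemma is \cite[Theorem~3.2]{GKRrays}, and for $k=2$ it is stated in~\cite{GKRdouble}.
We give the proof for all~$k$.
It is an adaptation of the proof of Halin's theorem in \cite[Theorem~8.2.5]{Diestel}.

\begin{lemma}\label{lem:rooted}
Let $U$ be the disjoint union of $k\in\N$ out-rays, and let $\F$ be a thick $U$-tribe in a digraph~$G$.
Then $G$ contains infinitely many disjoint copies of $U$, each of which has the same set of roots as some member of~$\F$.
\end{lemma}

\begin{proof}
For $n=0,1,\dots$ we construct disjoint out-rays $R_1^n,\dots,R_{kn}^n$ and vertices $z_j^n\in V(R_j^n)$ with two properties.
First, for each $i\in[n]$, the rays $R_j^n$ with $k(i-1)<j\leq ki$ have the same roots as some member of~$\F$.
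Second, $R_j^nz_j^n$ is a proper initial segment of $R_j^{n+1}z_j^{n+1}$.
The out-rays $\bigcup_nR_j^nz_j^n$, taken in groups of $k$, then prove the lemma.

Suppose that step $n$ is complete.
Put $r:=kn$, omit the superscript $n$, and let $Z$ be the set of vertices on the paths $R_jz_j$.
Choose a layer of $\F$ with more than $|Z|+r^2$ members, and discard those that meet~$Z$.
Then, as long as some $R_j$ meets at least one and at most $r$ of the remaining members, discard the members it meets.

Let $J$ be the set of all $j$ such that $R_j$ still meets a remaining member, and hence more than $r$ of them.
More than $r^2-(r-|J|)r=|J|r$ members remain.
For $j\in J$, let $P_j$ be the shortest initial segment of $z_jR_j$ that meets $r$ remaining members.
Then some remaining member $U^*$ avoids all the~$P_j$.

For each out-ray $L$ of a remaining member other than $U^*$, choose $y_L\in V(L)$ such that $y_LL$ avoids all the~$P_j$.
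Let $G^*$ be the finite union of the paths $P_j$ and $Ly_L$.
A set of fewer than $|J|$ vertices misses some $P_j$, and it also misses one of the at least $r$ disjoint paths $Ly_L$ that meet this~$P_j$.
The union of these two paths contains a directed path from $z_j$ to~$y_L$.
By Menger's theorem, $G^*$ therefore contains $|J|$ disjoint directed paths from $\{z_j:j\in J\}$ to the set of the vertices~$y_L$.

For $j\in J$, let $R_j^{n+1}$ consist of $R_jz_j$, the path of this system that starts in $z_j$, and the tail $y_LL$ at its other end.
For $j\in[r]\setminus J$, let $R_j^{n+1}:=R_j$.
These rays are disjoint and avoid $U^*$, whose out-rays we take as $R^{n+1}_{r+1},\dots,R^{n+1}_{r+k}$.
It remains to choose each $z_j^{n+1}$ far enough along $R_j^{n+1}$.
\end{proof}

\begin{theorem}\label{thm:positive}
A spider is ubiquitous if all its legs are outgoing or all its legs are incoming.
\end{theorem}

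\begin{proof}
Reversing all arcs preserves ubiquity, so we may assume that the legs of our spider $H$ are out-rays.
Let $K$ be its body and $U$ the union of its legs.
Consider a digraph that contains arbitrarily many disjoint copies of~$H$.
By Lemma~\ref{lem:fork}, it has a thick $H$-tribe $\F$ that is forked at~$K$.

Let $G$ be the union of the legs of all members of~$\F$.
As $\F$ is forked, the body of a member meets $G$ exactly in the roots of its own legs.
Lemma~\ref{lem:rooted} gives disjoint copies $U_1,U_2,\dots$ of $U$ in $G$ and members $H_1,H_2,\dots$ of $\F$ such that $U_n$ has the same roots as the legs of~$H_n$.
The $H_n$ are distinct, so their bodies $K_n$ are disjoint.
Moreover, $K_n$ meets $U_n$ exactly in its roots and avoids all other~$U_{n'}$.
Hence the digraphs $K_n\cup U_n$ are disjoint copies of~$H$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We can now assemble the two classifications.

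\begin{spiderthm}
A spider is ubiquitous if and only if every leg contains an out-ray or every leg contains an in-ray.
\end{spiderthm}

\begin{proof}
The condition is sufficient by Theorem~\ref{thm:positive}.
Suppose that it fails.
If some leg has infinitely many turns, then the spider is not ubiquitous by Theorem~\ref{thm:turns}.
Otherwise it has both an incoming and an outgoing leg, and Theorem~\ref{thm:mixed} applies.
\end{proof}

\begin{mainthm}
An oriented double ray is ubiquitous if and only if its number of turns is finite and odd.
\end{mainthm}

\begin{proof}
A double ray is a spider with two legs.
If it has infinitely many turns, then so has one of the legs.
Suppose that it has finitely many.
The direction of the arcs along the double ray changes exactly at the turns, so the legs are both outgoing or both incoming precisely if the number of turns is odd.
In either case the assertion follows from Theorem~\ref{thm:spider}.
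\end{proof}

Our construction shows that infinitely many directed double rays may be forced to intersect, but it does not show that many of them must share one vertex.
We do not know the answer to the following question.

\begin{problem}
Does every digraph with arbitrarily many disjoint directed double rays contain an infinite family of directed double rays such that each vertex lies on at most two of them?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Andreae}
T.~Andreae, \emph{On disjoint configurations in infinite graphs}, J. Graph Theory \textbf{39} (2002), 222--229.

\bibitem{BG}
J.~Bang-Jensen and G.~Gutin, \emph{Digraphs: Theory, Algorithms and Applications}, 2nd ed., Springer, 2008.

\bibitem{BCP}
N.~Bowler, J.~Carmesin and J.~Pott, \emph{Edge-disjoint double rays in infinite graphs: a Halin type result}, J. Combin. Theory Ser. B \textbf{111} (2015), 1--16; arXiv:1307.0992.

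\bibitem{BEEGHPT}
N.~Bowler, C.~Elbracht, J.~Erde, J.\,P.~Gollin, K.~Heuer, M.~Pitz and M.~Teegen, \emph{Topological ubiquity of trees}, J. Combin. Theory Ser. B \textbf{157} (2022), 70--95.

\bibitem{Diestel}
R.~Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.

\bibitem{FHW}
S.~Fortune, J.~Hopcroft and J.~Wyllie, \emph{The directed subgraph homeomorphism problem}, Theoret. Comput. Sci. \textbf{10} (1980), 111--121.

\bibitem{GKRrays}
F.~Gut, T.~Krill and F.~Reich, \emph{Ubiquity of oriented rays}, J. Graph Theory (2024); arXiv:2210.06952.

\bibitem{GKRdouble}
F.~Gut, T.~Krill and F.~Reich, \emph{On the ubiquity of oriented double rays}, arXiv:2310.09857 (2023).

\bibitem{Halin65}
R.~Halin, \emph{\"Uber die Maximalzahl fremder unendlicher Wege in Graphen}, Math. Nachr. \textbf{30} (1965), 63--85.

\bibitem{Halin70}
R.~Halin, \emph{Die Maximalzahl fremder zweiseitig unendlicher Wege in Graphen}, Math. Nachr. \textbf{44} (1970), 119--127.

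\bibitem{HHdegree}
M.~Hamann and K.~Heuer, \emph{An end degree for digraphs}, arXiv:2412.01514 (2024).

\bibitem{HHubiquity}
M.~Hamann and K.~Heuer, \emph{On ubiquity problems in infinite digraphs}, arXiv:2602.22912 (2026).

\bibitem{Zuther}
J.~Zuther, \emph{Planar strips and an end concept for digraphs}, PhD thesis, Technische Universit\"at Berlin, 1997.

\end{thebibliography}

\end{document}
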